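\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}

\title{Brownian Cut Times and Cut Points Form Salem Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

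\begin{document}

\begin{abstract}
We determine the Fourier dimension of the cut times and of the cut points of Brownian motion in dimensions two and three. If $\xi$ is the intersection exponent, then almost surely these dimensions are
\[
1-\xi/2\qquad\text{and}\qquad 2-\xi ,
\]
so both sets are Salem sets. In the plane the values are $3/8$ and $3/4$. In space, where $\xi$ is unknown, it follows that the cut points project onto a set of positive length on every line. We also prove that Kahane's slow times form a Salem set for every slowness constant greater than one.

The proof reveals the path in stages and keeps a randomly shifted family of short Brownian bridges hidden at each stage. The bridges that can still contain an exceptional time receive bounded weights, chosen so that their mean distribution in space-time is a prescribed smooth density. Conditional independence then gives square-root cancellation at every frequency. The only estimate required of the exceptional set is a lower bound on the probability of surviving one stage. For cut times we derive this bound from the definition of $\xi$.
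\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The Fourier problem for cut sets and the main theorem}

A Brownian path in the plane or in space meets itself at every scale. Nevertheless there are times at which its past and its future are disjoint. The Hausdorff dimension of the set of these times has been known since 1996. We ask whether this set, and its image in space, carry measures whose Fourier transforms decay as fast as that dimension permits.

For a finite measure $\mu$ on $\R^n$, write $\widehat\mu(\omega)=\int e^{i\omega\cdot p}\,\mu(\mathrm dp)$.

\begin{definition}
The \emph{Fourier dimension} $\dimF E$ of a set $E\subset\R^n$ is the supremum of the numbers $\sigma\in[0,n]$ for which some probability measure $\mu$, with compact support contained in $E$, satisfies
\[
|\widehat\mu(\omega)|\le C(1+|\omega|)^{-\sigma/2}.
\]
One always has $\dimF E\le\dimH E$; see \cite{Mattila}. The set is a \emph{Salem set} if equality holds.
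\end{definition}

Let $B$ be a standard Brownian motion in $\R^d$, $d\in\{2,3\}$. Its \emph{cut times} and \emph{cut points} are
\[
\mathcal T=\{t\in(0,1):B[0,t)\cap B(t,1]=\varnothing\},
\qquad
\mathcal C=B(\mathcal T).
\]
For any path, let $T_a$ be its first hitting time of the sphere of radius $a$ about the origin. Let $q(a)$ be the probability that two independent Brownian motions, started at independent uniform points of the unit sphere and each stopped at $T_a$, have disjoint traces. The \emph{intersection exponent} $\xi=\xi_d$ is defined by
\begin{equation}\label{eq:xi}
q(a)=a^{-\xi+o(1)},\qquad a\to\infty .
\end{equation}
Lawler \cite{Lawler96} proved that, almost surely,
\begin{equation}\label{eq:lawler}
\dimH\mathcal T=1-\xi/2,\qquad \dimH\mathcal C=2-\xi .
\end{equation}
It is known that $\xi_2=5/4$ \cite{LSW} and that $1/2<\xi_3<1$ \cite{BL,Lawler98}.

\begin{theorem}[Cut sets are Salem]\label{thm:main}
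Let $d\in\{2,3\}$. Almost surely,
\[
\dimF\mathcal T=1-\xi/2,\qquad \dimF\mathcal C=2-\xi .
\]
In particular, $\mathcal T$ and $\mathcal C$ are Salem sets.
\end{theorem}

Both equalities come from measures in space-time. For $\omega=(\tau,\theta)\in\R\times\R^d$, put
\[
\langle\omega\rangle=1+|\tau|^{1/2}+|\theta|.
\]

\begin{theorem}[Space-time decay]\label{thm:spacetime}
Let $d\in\{2,3\}$. Almost surely, for every $s<2-\xi$ there is a probability measure $\mu$, with compact support contained in $\{(t,B(t)):t\in\mathcal T\}$, such that
\[
\sup_\omega\,\langle\omega\rangle^{s/2}\,|\widehat\mu(\omega)|<\infty .
\]
\end{theorem}

\begin{corollary}\label{cor:consequences}
Almost surely the following hold.
\begin{enumerate}
\item The set $\{(t,B(t)):t\in\mathcal T\}$ has Fourier dimension $1-\xi/2$.
\item Every closed connected subset of $B[0,1]$ that contains $B(0)$ and $B(1)$ has Fourier dimension at least $2-\xi$.
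\item If $d=3$, the orthogonal projection of $\mathcal C$ onto every line has positive length, and its projection onto every plane is a Salem set of dimension $2-\xi$.
\end{enumerate}
\end{corollary}

The method also applies to slow times. For a linear Brownian motion $B$ and $b>1$, let
\[
\mathcal S_b=\Bigl\{t\in(0,1):\limsup_{h\downarrow0}\frac{|B(t+h)-B(t)|}{\sqrt h}\le b\Bigr\}.
\]
Let $\lambda(b)$ be the principal Dirichlet eigenvalue of $-\frac12(\partial_x^2-x\partial_x)$ on $(-b,b)$. The function $\lambda$ is continuous and strictly decreasing, and $\lambda(1)=1$. Perkins \cite{Perkins} proved that $\dimH\mathcal S_b=1-\lambda(b)$ almost surely.

\begin{theorem}[Slow times are Salem]\label{thm:slow}
Fix $b>1$. Almost surely, for every nonempty open interval $I\subset(0,1)$, the set $\mathcal S_b\cap I$ is a Salem set of dimension $1-\lambda(b)$.
\end{theorem}

\subsection{Previous work}

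Kahane showed that Brownian images of fixed sets, and Brownian level sets, are Salem sets; see \cite{Kahane85}. Kaufman \cite{Kaufman} treated the rapid times, and Potgieter \cite{Potgieter} gave a corrected and extended version of his argument. Fraser and Sahlsten \cite{FS} found the Fourier dimension of the Brownian graph. The fractional case was settled by Lai and Lee \cite{LaiLee} and by Lee and Tindel \cite{LeeTindel}. Among these results, the theorem on rapid times is the closest to ours, since it also concerns times singled out by the behaviour of the increments. A rapid time, however, need only satisfy a condition along some sequence of scales. Cut times and slow times must satisfy one at all small scales.

Burdzy \cite{Burdzy} proved that cut points exist. After Lawler's theorem \eqref{eq:lawler}, Holden, Lawler, Li and Sun \cite{HLLS} showed that they have a nontrivial Minkowski content. Slow times were discovered by Kahane \cite{Kahane74}, and the threshold $b=1$ is due to Davis \cite{Davis} and to Greenwood and Perkins \cite{GP}. Recent work on the fractional analogue appears in \cite{KL}. These papers concern existence and size. We know of no earlier proof that $\mathcal T$, $\mathcal C$ or $\mathcal S_b$ has positive Fourier dimension.

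Our construction uses several established ideas. Dividing by a survival probability to obtain a martingale of measures belongs to Kahane's theory of positive martingales \cite{Kahane87}. Fourier decay from conditionally independent, randomly translated pieces appears in the Cantor constructions of Bluhm \cite{Bluhm} and of {\L}aba and Pramanik \cite{LP}. Shmerkin and Suomala \cite{SS} developed it for spatially independent martingales in general. The passage from moments to pointwise decay follows \cite{Kahane85}. Proposition~\ref{prop:block} is a weak form of Lawler's separation estimates \cite{Lawler96}, and we prove it directly because we need a uniform margin between the paths.

\subsection{Why cut sets need a different construction}

First, the parameter set depends on the path. Kahane's proof for the image of a fixed set computes moments by Gaussian integration. That computation is not available for $B(\mathcal T)$, because $\mathcal T$ is defined through the trace of $B$.

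Second, the natural measure on $\mathcal C$ has a complicated conditional mean. Given part of the path, that mean involves the probability of avoiding a fractal obstacle. Concentration can show that a Fourier coefficient is close to its conditional mean, but one must still show that the mean is small. We do not know the regularity this would require.

Third, being a cut time is a global condition. Whether one short interval contains a cut time depends on the path in all the others. Independence between intervals is therefore not automatic.

\subsection{Main probabilistic ideas}

\step{Hidden bridges.}
We reveal a Brownian bridge outside a sparse, randomly shifted family of short intervals. On those intervals we reveal only that the path stays in a small ball. An interval is selected when it is suitable for \emph{every} possible filling of the other hidden intervals. Selection then depends only on revealed information, and the hidden pieces remain independent.

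\step{A prescribed mean.}
Suppose that the intensity of selected intervals in space-time dominates $\rho^{-s}\psi$, where $\rho$ is the spatial contraction ratio and $\psi$ is a smooth probability density. A Radon--Nikodym derivative supplies weights of size at most $\rho^s$ whose weighted intensity is exactly $\psi$. All irregularity of the true intensity is absorbed by the weights. Iteration gives a martingale of smooth measures, and its limit has every decay exponent below $s/2$ (Theorem~\ref{thm:criterion}).

\step{Survival with a margin.}
For cut times, the past and the future must avoid each other by enough to accommodate the hidden balls. We obtain such a margin in one annulus, at a cost arbitrarily small in the exponent, and then concatenate scaled copies of that annulus. This step uses \eqref{eq:xi} but not the value of $\xi$.

\subsection{Scope and organization}

The measure in Theorem~\ref{thm:spacetime} depends on $s$ and lives on a compact subset of the cut set. We make no claim about the endpoint $s=2-\xi$ or about the Fourier transform of the Minkowski content.

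Section~\ref{sec:criterion} proves the general criterion. Section~\ref{sec:slow} applies it to slow times, where no geometry is needed. Section~\ref{sec:annulus} establishes the annulus estimate. Section~\ref{sec:cut} constructs the measures on the cut set and proves Theorem~\ref{thm:main}.

Throughout, $D(x,r)$ is an open ball, $e$ is the first coordinate vector, and $x_1$ is the first coordinate of $x$. Positive constants $c,C$ may change from line to line.

\section{Hidden bridges and martingales with smooth mean}\label{sec:criterion}

In this section $d\ge1$ is arbitrary. We describe one stage of the construction, iterate it, and reduce its hypothesis to an estimate for two independent bridges.

\subsection{Slots, skeletons and selection rules}

Fix $y_0,z_0\in\R^d$ with $|y_0|\le1$ and $|z_0|\le1/2$, and fix $L,A\ge2$. Put
\[
Y=D(y_0,\tfrac1{10}),\qquad
Z=\overline D(z_0,\tfrac1{100}),\qquad
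Z'=\overline D(z_0,\tfrac1{50}),\qquad
J=[\tfrac13,\tfrac34]\times Z'.
\]
Fix a smooth probability density $\psi$ on $\R^{1+d}$ supported in $[\frac13,\frac23]\times Z$. Let $0<\rho\le1/(100L)$ and $\Lambda(t,x)=(\rho^2t,\rho x)$. Then
\begin{equation}\label{eq:nest}
\bigl([\tfrac13,\tfrac23]\times Z\bigr)+\Lambda J\subset J,
\qquad
Z+D(0,L\rho)\subset D(0,L).
\end{equation}

A continuous path $X\colon[0,1]\to\R^d$ with $X(0)=0$ is \emph{admissible} if $X(1)\in Y$ and $\sup|X|<L$. For $y\in Y$, let $\mathsf P_y$ be the law of the Brownian bridge from $0$ to $y$ in time $1$. Let $\mathsf Q_y$ be this law conditioned on admissibility. The conditioning event has probability bounded below, uniformly in $y\in Y$.

Let $\Upsilon$ be uniform on $[0,A\rho^2]$ and independent of $X$. The \emph{slots} are the points of
\[
(\Upsilon+A\rho^2\mathbb Z)\cap[\tfrac13,\tfrac23].
\]
There are at most $\rho^{-2}$ of them. For a slot $u$, define
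\[
X^u(t)=\rho^{-1}\bigl(X(u+\rho^2t)-X(u)\bigr),\qquad 0\le t\le1 .
\]
The slot is \emph{hidden} if $X(u)\in Z$ and $X^u$ is admissible. A time is \emph{revealed} if it lies in none of the intervals $(u,u+\rho^2)$ with $u$ hidden. The \emph{skeleton} consists of $\Upsilon$, the set of hidden slots, and the values of $X$ at the revealed times.

\begin{lemma}\label{lem:skeleton}
Under $\mathsf Q_y$, conditionally on the skeleton, the paths $X^u$ at the hidden slots are independent, with respective laws $\mathsf Q_{X^u(1)}$.
\end{lemma}

\begin{proof}
Work first under $\mathsf P_y$. Given $\Upsilon$ and the path outside all the intervals $(u,u+\rho^2)$, the paths $X^u$ are independent bridges. Now reveal which slots are hidden, and reveal $X^u$ at the other slots. This conditions each remaining bridge separately on admissibility, so the assertion holds under $\mathsf P_y$.

By \eqref{eq:nest}, each hidden piece of $X$ lies in $D(0,L)$. The event $\{\sup|X|<L\}$ is therefore determined by the skeleton. Conditioning on it leaves the conditional law of the hidden pieces unchanged.
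\end{proof}

\begin{definition}
A \emph{selection rule} assigns to each skeleton, measurably, a subset of its hidden slots. Its \emph{intensity} is the measure
\[
\nu_y(E)=\E_{\mathsf Q_y}\,\#\{u\text{ selected}:(u,X(u))\in E\}.
\]
For $s\in(0,2]$, the rule is \emph{$s$-abundant} if
\[
\nu_y(\mathrm du,\mathrm dz)\ge\rho^{-s}\psi(u,z)\dd u\dd z
\qquad\text{for every }y\in Y .
\]
\end{definition}

A selection rule generates a tree of \emph{cells}. The only cell of generation $0$ is $[0,1]$. A cell $v$ of generation $k$ is an interval $[t_v,t_v+\rho^{2k}]$, to which we attach
\[
x_v=X(t_v),\qquad p_v=(t_v,x_v),\qquad
X_v(t)=\rho^{-k}\bigl(X(t_v+\rho^{2k}t)-x_v\bigr).
\]
Apply the rule to $X_v$, with a new independent shift. Each selected slot $u$ gives a child with left endpoint $t_v+\rho^{2k}u$. Let $\mathcal V_k$ be the set of cells of generation $k$, and put
\[
K=\bigcap_{k\ge0}\ \bigcup_{v\in\mathcal V_k}(p_v+\Lambda^kJ).
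\]
By \eqref{eq:nest}, the box $p_v+\Lambda^kJ$ contains the boxes of the children of $v$. Boxes of the same generation are disjoint. Hence $K$ is compact, and each of its points determines an infinite line of descent along which $p_v$ converges to that point. In particular, $K$ is contained in the graph of $X$.

\subsection{The weighted martingale and its Fourier decay}

\begin{theorem}[Fourier criterion]\label{thm:criterion}
Suppose that the selection rule is $s$-abundant. There is $c_0>0$ such that, for every $y\in Y$, the following holds with $\mathsf Q_y$-probability at least $c_0$. The set $K$ carries a probability measure $\mu$ with
\[
\sup_\omega\,\langle\omega\rangle^{s'/2}|\widehat\mu(\omega)|<\infty
\qquad\text{for every }s'<s .
\]
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\rho$, but not on $y$, $k$ or $\omega$.

\step{The weights.}
By abundance there is a Radon--Nikodym derivative $g_y(u,z)$, jointly measurable in $(y,u,z)$, such that
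\begin{equation}\label{eq:rn}
0\le g_y\le\rho^s,\qquad g_y\,\nu_y=\psi(u,z)\dd u\dd z .
\end{equation}
Give the root weight $1$. If $v$ has weight $w_v$, give its child at the slot $u$ the weight $w_v\,g_{X_v(1)}(u,X_v(u))$. Then $w_v\le\rho^{sk}$ for $v\in\mathcal V_k$.

Let $\mathcal F_k$ be generated by the skeletons of all cells of generation less than $k$. It determines $\mathcal V_k$ and the variables $p_v$, $w_v$ and $X_v(1)$ for $v\in\mathcal V_k$. By Lemma~\ref{lem:skeleton} and induction, given $\mathcal F_k$ the paths $X_v$, $v\in\mathcal V_k$, are independent with laws $\mathsf Q_{X_v(1)}$.

\step{The martingale.}
Let $\varphi$ be the law of $\sum_{j\ge0}\Lambda^j\zeta_j$, where the $\zeta_j$ are independent with density $\psi$. It is supported in $J$ by \eqref{eq:nest}, and
\[
\widehat\varphi(\omega)=\widehat\psi(\omega)\,\widehat\varphi(\Lambda\omega).
\]
Let $\mu_k$ be the sum, over $v\in\mathcal V_k$, of $w_v$ times the image of $\varphi$ under $p\mapsto p_v+\Lambda^kp$. Thus
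\[
\widehat\mu_k(\omega)=\sum_{v\in\mathcal V_k}w_v\,e^{i\omega\cdot p_v}\,\widehat\varphi(\Lambda^k\omega).
\]
It follows that
\begin{equation}\label{eq:increment}
\widehat\mu_{k+1}(\omega)-\widehat\mu_k(\omega)
=\widehat\varphi(\Lambda^{k+1}\omega)\sum_{v\in\mathcal V_k}w_v\,e^{i\omega\cdot p_v}\,\Delta_v ,
\end{equation}
where
\[
\Delta_v=\sum_{u\text{ selected in }v}g_{X_v(1)}(u,X_v(u))\,e^{i\Lambda^k\omega\cdot(u,X_v(u))}
-\widehat\psi(\Lambda^k\omega).
\]
Given $\mathcal F_k$, the $\Delta_v$ are independent. They are centred by \eqref{eq:rn}, and they are bounded by $2\rho^{-2}$.

\step{Moments.}
Let $M_k=\sum_{v\in\mathcal V_k}w_v=\widehat\mu_k(0)$, and fix $n\ge2$. We have $\sum_vw_v^2\le\rho^{sk}M_k$. Hoeffding's inequality, applied conditionally to the real and imaginary parts of \eqref{eq:increment}, gives
\begin{equation}\label{eq:moment}
\|\widehat\mu_{k+1}(\omega)-\widehat\mu_k(\omega)\|_{L^n}
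\le C_n\,\rho^{sk/2}\,|\widehat\psi(\Lambda^{k+1}\omega)|\,\|M_k\|_{L^n}^{1/2}.
\end{equation}
Since $\E M_k=1$, we have $\|M_k\|_{L^n}\ge1$. Taking $\omega=0$ therefore gives
\[
\|M_{k+1}\|_{L^n}\le(1+C_n\rho^{sk/2})\|M_k\|_{L^n},
\]
so $(M_k)$ is bounded in $L^n$.

By \eqref{eq:moment}, for each $\omega$ the sequence $\widehat\mu_k(\omega)$ converges almost surely and in $L^n$. All the $\mu_k$ are supported in $J$. Considering a countable dense set of frequencies that includes $0$, we see that $\mu_k$ converges weakly, almost surely, to a finite measure $\mu_\infty$. This measure is supported in $K$. Its total mass has mean $1$ and bounded second moment, so $\Prob(\mu_\infty\ne0)\ge c_0$.

As $\psi$ is smooth, $|\widehat\psi(\Lambda^k\omega)|\le C\min\{1,(\rho^k\langle\omega\rangle)^{-2}\}$. Summing \eqref{eq:moment}, and using $0<s\le2$, yields
\begin{equation}\label{eq:decaymoment}
\|\widehat\mu_\infty(\omega)\|_{L^n}
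\le C_n\sum_{k\ge0}\rho^{sk/2}\min\{1,(\rho^k\langle\omega\rangle)^{-2}\}
\le C_n\langle\omega\rangle^{-s/2}.
\end{equation}

\step{Pointwise decay.}
Take $n$ so large that $\kappa=s/2-(d+3)/n$ is positive. The function $\langle\omega\rangle^{-d-3}$ is integrable on $\R^{1+d}$. By \eqref{eq:decaymoment} and Fubini's theorem, $\langle\cdot\rangle^\kappa\widehat\mu_\infty\in L^n(\R^{1+d})$ almost surely.

Choose $\chi\in C_c^\infty(\R^{1+d})$ equal to $1$ on $J$. Then $\widehat\mu_\infty$ is a constant multiple of $\widehat\mu_\infty*\widehat\chi$. Since $\langle\omega\rangle\le\langle\omega'\rangle\langle\omega-\omega'\rangle$, H\"older's inequality gives
\[
\sup_\omega\,\langle\omega\rangle^\kappa|\widehat\mu_\infty(\omega)|
\le C\,\bigl\|\langle\cdot\rangle^\kappa\widehat\mu_\infty\bigr\|_{n}\,
\bigl\|\langle\cdot\rangle^\kappa\widehat\chi\bigr\|_{n/(n-1)}<\infty .
\]
Let $n\to\infty$ through the integers, and normalize $\mu_\infty$ when it is nonzero.
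\end{proof}

\subsection{A test for abundance}\label{subsec:test}

Fix $y,y'\in Y$, $z\in Z$ and $u\in[\frac13,\frac23]$. Let $\mathsf P^*$ be the law $\mathsf P_y$ conditioned on the following information: $u$ is a slot, $X(u)=z$, $X^u(1)=y'$, and $X^u$ is admissible. Under $\mathsf P^*$, the two \emph{arms}
\[
V^-(h)=\rho^{-1}\bigl(X(u-\rho^2h)-z\bigr),\qquad
V^+(h)=\rho^{-1}\bigl(X(u+\rho^2+\rho^2h)-z\bigr)
\]
are independent Brownian bridges. The first runs from $0$ to $-z/\rho$ and the second from $y'$ to $(y-z)/\rho$. Both durations lie in $[\rho^{-2}/4,\rho^{-2}]$. Every other slot corresponds to a time $h\ge A-1$ on one of the arms.

We shall use two elementary properties of bridges. Their constants do not depend on $\rho$, $y$, $y'$, $z$ or $u$.
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3em]
\item Up to a stopping time $h\le\rho^{-2}/10$, and on the event $|V^\pm(h)|\le L/\rho$, the law of $V^\pm$ dominates $c$ times the law of Brownian motion with the same starting point. Indeed, the density is a ratio of Gaussian kernels, which is bounded below after rescaling.
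\item For fixed $r>0$, a bridge of duration at most $1$ stays within distance $r$ of the segment joining its endpoints with probability at least $c(r)$.
\end{enumerate}

\begin{lemma}\label{lem:test}
Let $\vartheta\in[0,2)$. Suppose that, for a sequence of values of $\rho$ tending to zero, we have selection rules satisfying
\[
\mathsf P^*\bigl(\sup|X|<L,\ u\text{ is selected}\bigr)\ge c\rho^{\vartheta},
\]
with $c$ independent of $\rho,y,y',z,u$. If $0<s<2-\vartheta$, then the rule is $s$-abundant for all sufficiently small $\rho$ in the sequence.
\end{lemma}

\begin{proof}
The slots have intensity $(A\rho^2)^{-1}\dd u$. Under $\mathsf P_y$, the pair $(X(u),X^u(1))$ has a density bounded below on $Z\times Y$. Given this pair, $X^u$ is admissible with probability at least $c$. Finally, $\mathsf Q_y$ dominates the restriction of $\mathsf P_y$ to $\{\sup|X|<L\}$. Hence
\[
\nu_y(\mathrm du,\mathrm dz)\ge c\rho^{\vartheta-2}\dd u\dd z
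\quad\text{on }[\tfrac13,\tfrac23]\times Z .
\]
The right-hand side dominates $\rho^{-s}\psi$ when $\rho$ is small.
\end{proof}

\section{Slow times}\label{sec:slow}

For slow times only the forward arm is constrained. Its survival probability is that of a killed Ornstein--Uhlenbeck process.

\subsection{The selection rule}

Take $d=1$, $y_0=z_0=0$ and $L=b+1$. Fix $1<b'<b''<b$, and choose $A\ge2$ so large that
\begin{equation}\label{eq:A}
b''\sqrt h+L+1\le b\sqrt h\qquad\text{for }h\ge A-1 .
\end{equation}
Select a hidden slot $u$ if the inequality
\begin{equation}\label{eq:slowrule}
|x-X(u)|\le b\sqrt{r-u-\tfrac34\rho^2}-\tfrac1{50}\rho
\end{equation}
holds at all points $(r,x)$ of the following two kinds:
\begin{enumerate}
\item the points $(r,X(r))$ with $r\in[u+\rho^2,1]$ revealed;
\item the points of $[u',u'+\rho^2]\times[X(u')-L\rho,X(u')+L\rho]$, for hidden $u'>u$.
\end{enumerate}
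This depends only on the skeleton. It forces \eqref{eq:slowrule} along the whole graph of $X$ over $[u+\rho^2,1]$.

\begin{lemma}\label{lem:slowK}
If $(t,X(t))\in K$, then $|X(r)-X(t)|\le b\sqrt{r-t}$ for all $r\in(t,1]$.
\end{lemma}

\begin{proof}
The right endpoints of the cells containing $t$ decrease to $t$. So $r$ lies between the right endpoints of one such cell and of its parent. In the coordinates of the parent, the cell comes from a selected slot $u$, and
\[
t\le u+\tfrac34\rho^2,\qquad |X(t)-X(u)|\le\tfrac1{50}\rho .
\]
Now apply \eqref{eq:slowrule}. The resulting inequality is invariant under Brownian scaling.
\end{proof}

\begin{lemma}\label{lem:slowabundant}
If $0<s<2-2\lambda(b')$, the rule is $s$-abundant for small $\rho$.
\end{lemma}

\begin{proof}
Put $h_1=\rho^{-2}/10$. Require that $|V^-|<1/\rho$ throughout, and that
\[
|V^+(h)|<
\begin{cases}
2/5, & 0\le h\le A-1,\\
b'\sqrt h, & A-1\le h\le h_1,\\
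b''\sqrt{h_1}, & h\ge h_1 .
\end{cases}
\]
Then $\sup|X|<L$. In terms of $V^+$, the bound in \eqref{eq:slowrule} is $b\sqrt{h+1/4}-1/50$. This exceeds $2/5$ for all $h\ge0$. For $h\ge A-1$ it exceeds $|V^+(h)|+L$, by \eqref{eq:A}. Hence $u$ is selected.

For a Brownian motion $W$, the process $e^{-t/2}W(e^t)$ has generator $\frac12(\partial_x^2-x\partial_x)$. Started in a fixed compact subset of $(-b',b')$, it remains in that interval for time $t$ with probability at least $ce^{-\lambda(b')t}$. By (B1), the first two requirements on $V^+$ therefore hold with probability at least $c\rho^{2\lambda(b')}$.

The terminal value of $V^+$ has modulus at most $0.11/\rho<b'\sqrt{h_1}$. By (B2) after rescaling, the third requirement and the requirement on $V^-$ cost only a constant factor. Lemma~\ref{lem:test} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}

Fix an open interval $I$ with rational endpoints, and choose infinitely many disjoint closed intervals in it. The rescaled increments of $B$ on these intervals are independent Brownian motions on $[0,1]$. Each is admissible with positive probability. Given admissibility and its endpoint $y$, it has law $\mathsf Q_y$.

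Use independent shifts on the different intervals. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:slowabundant}, almost surely one of the constructions produces a measure $\mu$. By Lemma~\ref{lem:slowK}, its time marginal has compact support in $\mathcal S_b\cap I$. This marginal satisfies $|\widehat\mu(\tau,0)|\le C(1+|\tau|)^{-s'/4}$ for all $s'<s$. Hence $\dimF(\mathcal S_b\cap I)\ge s/2$.

Let $s\uparrow2-2\lambda(b')$ and $b'\uparrow b$ along sequences, and intersect over the countably many intervals $I$. The opposite inequality follows from Perkins's theorem. \qed

\section{Crossing an annulus with a margin}\label{sec:annulus}

From now on $d\in\{2,3\}$. We show that two Brownian motions can cross an annulus, at a positive distance from each other and through opposite cones at both ends, with probability of the order given by \eqref{eq:xi}. The cones are
\[
H_\pm=\{x:\pm x_1>\tfrac12|x|\},\qquad
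\Sigma_\pm=\{x:\pm x_1\ge\tfrac9{10}|x|\}.
\]

\subsection{Crossings with isolated endpoints}

Let $a\ge8$, and let $W$ be a Brownian motion started in the open unit ball. Let $\sigma$ be the last time before $T_a$ at which $|W|=1$. The \emph{crossing} is the path $\gamma=W|_{[\sigma,T_a]}$. Its endpoints are $\alpha=W(\sigma)$ and $\beta=W(T_a)$. Write $\Prob^x$ for the law of $W$ started at $x$, and $G_U$ for the Green function of a domain $U$.

We recall three standard facts; see \cite{Chung,Williams} and \cite[Section~2]{HLLS}.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item Under $\Prob^0$, the crossing first reaches radius $2$ at a uniform point. Afterwards it is a Brownian motion conditioned to reach radius $a$ before radius $1$. This conditioning event has probability at least $c/\log a$.
\item Let $\iota(x)=ax/|x|^2$. Under $\Prob^0$, the path $\iota\circ\gamma$, run backwards, has the law of $\gamma$ up to a time change.
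\item If $|x|<1$ and $U\subset D(0,a)$ is a domain containing $x$ and $\alpha$, then
\[
\Prob^x\bigl(W[0,\sigma]\subset U,\ \gamma\in\mathrm d\gamma\bigr)
=\frac{G_U(x,\alpha)}{G_{D(0,a)}(0,\alpha)}\,\Prob^0(\gamma\in\mathrm d\gamma).
\]
Here $U$ may depend on $\gamma$, and the denominator is at most $C\log a$.
\end{enumerate}
For (C2), use the skew product. After a time change, $\log|W|$ is a linear Brownian motion with drift $(d-2)/2$, and the angular part is an independent, stationary and reversible diffusion. The driftless crossing of an interval is invariant under reversal followed by reflection. The drift multiplies its law by a function of the duration only.

For (C3), recall that $\alpha$ has density $G_{D(0,a)}(x,\cdot)$ with respect to the equilibrium measure of the unit ball in $D(0,a)$. Given $\alpha$, the paths before and after $\sigma$ are independent. The earlier one is Brownian motion in $D(0,a)$ conditioned to end at $\alpha$. It stays in $U$ with probability $G_U(x,\alpha)/G_{D(0,a)}(x,\alpha)$.

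\begin{lemma}\label{lem:endpoints}
Fix $\varepsilon>0$ and put $\eta=a^{-\varepsilon}$. Let $\gamma_-,\gamma_+$ be independent crossings under $\Prob^0$. Let $\mathcal G$ be the event that, for both choices of sign,
\[
\gamma_-\cap\gamma_+=\varnothing,\qquad
\dist(\alpha_\pm,\gamma_\mp)>20\eta,\qquad
\dist(\beta_\pm,\gamma_\mp)>20\eta a .
\]
Then $\Prob(\mathcal G)\ge a^{-\xi-o(1)}$ as $a\to\infty$.
\end{lemma}

\begin{proof}
A crossing is contained in $W[T_1,T_a]$. Hence the two crossings are disjoint with probability at least $q(a)$. We claim that, for large $a$,
\begin{equation}\label{eq:nearmiss}
\Prob\bigl(\gamma_-\cap\gamma_+=\varnothing,\ \dist(\beta_-,\gamma_+)\le20\eta a\bigr)
\le C\eta(\log a)^2q(a/4).
\end{equation}
By (C1), at the cost of a factor $C(\log a)^2$ we may replace the crossings by unconditioned Brownian motions started uniformly on the sphere of radius $2$. These are disjoint up to radius $a/2$ with probability $q(a/4)$.

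Now condition on the whole first path, and on the second up to radius $a/2$. The second must still enter $\overline D(\beta_-,20\eta a)$ before time $T_a$. From any point of that ball it exits $D(0,a)$ within distance $40\eta a$ of $\beta_-$ with probability at least $c$. Seen from radius $a/2$, the corresponding cap has harmonic measure at most $C\eta^{d-1}$. The probability of entering the ball is thus at most $C\eta$, which proves \eqref{eq:nearmiss}.

If $|\alpha|=1$ and $|x|\ge1$, then $|\iota(x)-\iota(\alpha)|\le a|x-\alpha|$. By (C2), the bound \eqref{eq:nearmiss} therefore also holds with the condition $\dist(\alpha_-,\gamma_+)\le20\eta$. Exchanging the signs, we obtain
\[
\Prob(\mathcal G)\ge q(a)-Ca^{-\varepsilon}(\log a)^2q(a/4).
\]
The lemma follows from \eqref{eq:xi}.
\end{proof}

\subsection{Corridors}

The endpoints of a crossing lie on the boundary of the annulus. This allows us to join them to the cones at a cost polynomial in $\eta$.

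\begin{lemma}\label{lem:corridors}
There is an absolute constant $C_0$ with the following property. Let $\eta$ be sufficiently small, and let $\alpha_\pm$ be unit vectors with $|\alpha_+-\alpha_-|>20\eta$. Then there are domains $U_\pm\subset\{1/32<|x|<2\}$, with disjoint closures, such that:
\begin{enumerate}
\item $\alpha_\pm\in U_\pm$, and $\overline U_\pm\cap\{|x|\ge1\}\subset D(\alpha_\pm,20\eta)$;
\item $U_\pm\cap\{|x|\le1/4\}=H_\pm\cap\{1/32<|x|\le1/4\}$;
\item $G_{U_\pm}(x,\alpha_\pm)\ge\eta^{C_0}$ whenever $x\in\Sigma_\pm$ and $|x|=1/16$;
\item with probability at least $\eta^{C_0}$, Brownian motion from $a\alpha_\pm$ stays in $\iota(U_\pm)$ until time $T_{16a}$ and is then in $\Sigma_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=(\alpha_+-\alpha_-)/|\alpha_+-\alpha_-|$, so that $\pm\alpha_\pm\cdot v>10\eta$. Choose a $6\pi$-Lipschitz unit vector function $n(r)$, equal to $e$ for $r\le1/3$ and to $v$ for $r\ge1/2$. Define
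\[
N_\pm=\bigl\{x:\tfrac1{32}<|x|<\tfrac45,\ \pm x\cdot n(|x|)>\tfrac12|x|\bigr\}.
\]
Let $\Pi_\pm$ be the convex hull of $D(\alpha_\pm,\eta)\cup D(\pm\frac34v,\frac1{100})$, and put $U_\pm=N_\pm\cup\Pi_\pm$.

On each sphere about the origin, $\overline N_+$ and $\overline N_-$ are disjoint antipodal caps. The segment from $\alpha_\pm$ to $\pm\frac34v$ stays at distance at least $3/5$ from the origin. Thus $\overline\Pi_\pm\subset\{|x|>1/2\}$. In that region, both $\overline\Pi_\pm$ and $\overline N_\pm$ lie in $\{\pm x\cdot v>0\}$. This proves that the closures are disjoint, and it proves (ii).

A point of $\overline\Pi_\pm$ that gives weight $t$ to the second ball has norm at most $1+\eta-0.24t$. If its norm is at least $1$, then $t<5\eta$. The point is then within $20\eta$ of $\alpha_\pm$, which proves (i).

The point at parameter $t$ on the segment from $\alpha_\pm$ to $\pm\frac34v$ is the centre of a ball of radius $(1-t)\eta+t/100$ in $\Pi_\pm$. The curve $r\mapsto\pm rn(r)$, $1/8\le r\le3/4$, stays at distance at least $c$ from the complement of $N_\pm$. So $\alpha_\pm$ is joined to $\pm e/8$ by a Harnack chain of length $O(\log(1/\eta))$ in $U_\pm\cap\{|x|>1/16\}$. By (ii), $G_{U_\pm}(x,\pm e/8)\ge c$ for $x$ as in (iii). Harnack's inequality gives (iii).

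The map $\iota/a$ is bi-Lipschitz on $\{1/32<|x|<2\}$. It therefore carries this chain to a chain of comparable length. The probability in (iv), as a function of the starting point, is harmonic in $\iota(U_\pm)\cap\{|x|<16a\}$. By (ii), it is at least $c$ at $\pm8ae$. Harnack's inequality gives (iv).
\end{proof}

\subsection{The block estimate}

\begin{proposition}\label{prop:block}
For every $\delta>0$ there are $R\ge100$, $m>0$ and $t_*<\infty$ with the following property. Let $W^\pm$ be independent Brownian motions, started at any unit vectors in $\Sigma_\pm$ and stopped at $T_R$. With probability at least $R^{-\xi-\delta}$:
\begin{enumerate}
\item $W^\pm$ ends in $\Sigma_\pm$, after a time at most $t_*$;
\item $W^\pm$ stays in $\{|x|>1/2\}$, and lies in $H_\pm$ whenever $|W^\pm|\le2$ or $|W^\pm|\ge R/4$;
\item the two traces are at distance at least $m$.
\end{enumerate}
\end{proposition}

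\begin{proof}
Put $R=256a$ and shrink space by the factor $16$. The paths then run from radius $1/16$ to radius $16a$. Let $\eta=a^{-\varepsilon}$, where $4C_0\varepsilon<\delta/2$.

On the event $\mathcal G$, apply Lemma~\ref{lem:corridors} twice. The points $\alpha_\pm$ give domains $U_\pm$. The points $\beta_\pm/a$ give domains whose images under $\iota$ we call $U'_\pm$. By part (i) of that lemma,
\[
\overline U_\pm\cap\{|x|\ge1\}\subset D(\alpha_\pm,20\eta),\qquad
\overline{U'_\pm}\cap\{|x|\le a\}\subset D(\beta_\pm,20\eta a).
\]
Also $U_\pm\subset\{|x|<2\}$ and $U'_\pm\subset\{|x|>a/2\}$. Consequently the two compact sets
\[
\Gamma_\pm=\overline U_\pm\cup\gamma_\pm\cup\overline{U'_\pm}
\]
are disjoint on $\mathcal G$. They depend only on the crossings. For each $a$ we can thus choose $m>0$ such that
\[
\mathcal G'=\mathcal G\cap\{\dist(\Gamma_-,\Gamma_+)\ge m\}
\]
has probability at least $\Prob(\mathcal G)/2$.

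Require that the crossings of $W^\pm$ satisfy $\mathcal G'$, that $W^\pm$ stays in $U_\pm$ before its crossing, and that it stays in $U'_\pm$ afterwards and ends in $\Sigma_\pm$. These requirements imply all the assertions except the time bound. By (C3), the strong Markov property at $T_a$, and Lemmas~\ref{lem:endpoints} and~\ref{lem:corridors}, their probability is at least
\[
\frac{\Prob(\mathcal G)}2\Bigl(\frac{\eta^{C_0}}{C\log a}\Bigr)^2\eta^{2C_0}
\ge a^{-\xi-4C_0\varepsilon-o(1)} .
\]
This bound is uniform in the starting points. Fix $a$ so large that it exceeds $2R^{-\xi-\delta}$. Finally, in the original units, choose $t_*$ so that each path has $T_R>t_*$ with probability at most $R^{-\xi-\delta}/2$.
\end{proof}

\section{Measures on the cut set}\label{sec:cut}

We now define a selection rule whose limit points are cut points, and we verify its abundance by concatenating the blocks of Proposition~\ref{prop:block}. A zero--one law then gives the almost-sure statements. In this section
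\[
y_0=e,\qquad z_0=e/2,\qquad L=A=2 .
\]

\subsection{The selection rule}

\begin{definition}
An ordered pair $(P,F)$ of subsets of $\R^d$ is \emph{split} if
\[
P\cap F=\varnothing,\qquad
P\cap D(0,2)\subset\{x_1<\tfrac14\},\qquad
F\cap D(0,2)\subset\{x_1>\tfrac34\}.
\]
\end{definition}

For a hidden slot $u$, let $P_u$ consist of the values of $X$ at the revealed times of $[0,u]$, together with the balls $\overline D(X(u'),2\rho)$ for hidden $u'<u$. Define $F_u$ in the same way from the revealed times of $[u+\rho^2,1]$ and the hidden $u'>u$. Both sets are determined by the skeleton, and
\[
X[0,u]\subset P_u,\qquad X[u+\rho^2,1]\subset F_u .
\]
Select $u$ if
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item $P_u\subset\{x_1\le3/4\}$ and $F_u\subset\{x_1\ge1/4\}$;
\item the pair $\bigl(\rho^{-1}(P_u-X(u)),\ \rho^{-1}(F_u-X(u))\bigr)$ is split.
\end{enumerate}

\begin{lemma}\label{lem:cutK}
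Let $X$ be admissible and let $(P,F)$ be split. For every $(t,X(t))\in K$, the three sets
\[
P\cup X[0,t),\qquad\{X(t)\},\qquad X(t,1]\cup F
\]
are pairwise disjoint.
\end{lemma}

\begin{proof}
For $v\in\mathcal V_k$, put
\[
P^v=\rho^{-k}\bigl((P\cup X[0,t_v])-x_v\bigr),\qquad
F^v=\rho^{-k}\bigl((F\cup X[t_v+\rho^{2k},1])-x_v\bigr).
\]
We show by induction that $(P^v,F^v)$ is split. For the root, this follows from $X(0)=0$ and $X(1)\in Y$.

Suppose that it holds for $v$, and let $u$ be a selected slot of $X_v$. By admissibility and (S1), the set $X_v[0,u]$ lies in $D(0,2)\cap\{x_1\le3/4\}$, so it misses $F^v$. Similarly $X_v[u+\rho^2,1]$ misses $P^v$. These two pieces of $X_v$ are disjoint by (S2). Hence the past and the future of the child are disjoint.

The ball $D(X_v(u),2\rho)$ lies in $D(0,2)\cap\{1/4<x_1<3/4\}$, so it meets neither $P^v$ nor $F^v$. The two half-space conditions for the child therefore follow from (S2). This completes the induction.

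If $v\in\mathcal V_k$ is the cell containing $t$, then $\rho^{-k}(X(t)-x_v)\in Z'$. The set $Z'$ misses both $P^v$ and $F^v$. The lemma follows on letting $k\to\infty$.
\end{proof}

\subsection{Abundance}

\begin{proposition}\label{prop:cutabundant}
For every $s\in(0,2-\xi)$, there is $\rho$ for which the rule is $s$-abundant.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $s<2-\xi-\delta$, and take $R,m,t_*$ from Proposition~\ref{prop:block}. Fix $\ell\ge\max\{20,5/m\}$. Fix $\kappa\in(0,1/100]$ with $(1+t_*)\kappa^2\le1/10$. For a large integer $n$, put
\[
\rho=\frac{\kappa}{\ell R^n}.
\]
Constants below do not depend on $n$.

We work under $\mathsf P^*$, with the arms $V^\pm$ of Section~\ref{subsec:test}. Consider the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the traces of $V^-$ and $V^+$ form a split pair;
\item for $h\ge1$, the point $V^\pm(h)$ is at distance greater than $4$ from the origin and from the whole trace of $V^\mp$;
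\item $z+\rho V^-$ stays in $D(0,2)\cap\{x_1<3/5\}$, and $z+\rho V^+$ stays in $D(0,2)\cap\{x_1>2/5\}$.
\end{enumerate}
In the units of the arms, the other hidden balls have radius $2$ and are centred at points $V^\pm(h)$ with $h\ge1$. So (a) and (b) imply (S2). Condition (c) implies (S1) and $\sup|X|<2$. By Lemma~\ref{lem:test}, it suffices to realize (a)--(c) with probability at least $c\rho^{\xi+\delta}$. We do this in three stages.

\step{The initial stage.}
Require that $V^\pm$ reach radius $\ell$ by time $1$, at a point of $\Sigma_\pm$. Until then, require $V^-$ to stay in $\{x_1<1/4\}$ and $V^+$ to stay in $\{x_1>3/4\}$. For Brownian motions started at $0$ and at $y'\in Y$, this has probability at least $c$.

\step{The blocks.}
For $j=0,\dots,n-1$ in turn, require the event of Proposition~\ref{prop:block}, scaled by $\ell R^j$, between the radii $\ell R^j$ and $\ell R^{j+1}$. The last block ends on the sphere of radius $\kappa/\rho$. The total time used by each arm is at most
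\[
1+t_*\ell^2\sum_{j<n}R^{2j}\le(1+t_*)\kappa^2\rho^{-2}\le\rho^{-2}/10 .
\]
By the strong Markov property and (B1), the first two stages have $\mathsf P^*$-probability at least
\[
cR^{-n(\xi+\delta)}\ge c\rho^{\xi+\delta}.
\]

We check the distances between the arms. All points of the blocks have norm greater than $\ell/2\ge10$. Points of opposite arms in the same block are at distance at least $m\ell\ge5$.

Next let $x$ and $x'$ lie on opposite arms, in blocks $j<j'$. Put $r=\ell R^{j+1}$, so that $|x|\le r$ and $|x'|>r/2$. If $|x|<r/4$ or $|x'|>2r$, then $|x-x'|>r/4$. Otherwise $j'=j+1$, and the two points lie in opposite cones $H_\pm$. Again $|x-x'|>r/4>4$.

Finally, let $x$ belong to the initial stage and $x'$ to a block of the opposite arm. If $|x'|>2\ell$, then $|x-x'|>\ell$. Otherwise $x'$ lies in its cone and $|x'_1|>\ell/4\ge5$. The half-space condition on $x$ then gives $|x-x'|>4$.

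\step{The final stage.}
Return to the units of $X$. So far both arms lie in $\overline D(z,\kappa)$, and they end at points with $\pm(x_1-z_1)\ge9\kappa/10$. What remains of them are independent bridges, to $0$ and to $y$ respectively. Require that these stay in the convex sets
\[
O_\pm=\{x\in D(0,2):\pm(x_1-z_1)>3\kappa/4\}.
\]
The endpoints of each bridge are at distance at least $\kappa/10$ from the complement of its set. By (B2), the requirement has conditional probability at least $c$.

Every earlier point of the arm with sign $\mp$ lies within $\kappa/4$ of $z$ or in $z+H_\mp$. Hence $O_\pm$ is at distance at least $\kappa/2$ from the whole opposite arm, and also from $z$. For large $n$, this distance exceeds $4\rho$.

These estimates prove (b), since times $h\ge1$ belong to the last two stages. Only the initial stages meet $D(0,2)$ in the units of the arms, and they lie in disjoint half-spaces. Together with the same estimates, this proves (a). Condition (c) is immediate from the definition of $O_\pm$.
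\end{proof}

\subsection{From positive probability to probability one}

\begin{proof}[Proof of Theorem~\ref{thm:spacetime}]
Fix $s\in(0,2-\xi)$ and an $s$-abundant rule from Proposition~\ref{prop:cutabundant}. For $j\ge1$, put
\[
r_j=10^{-j},\qquad B_j(t)=r_j^{-1}B(r_j^2t).
\]
Give each $j$ its own independent family of shifts. Let $E_j$ be the event that:
\begin{enumerate}
\item $B_j|_{[0,1]}$ is admissible, and the construction of Theorem~\ref{thm:criterion} produces a measure for it;
\item after time $1$, the path $B_j$ stays in $\{x_1>3/4\}$ until it reaches radius $4$;
\item it then avoids $D(0,2)$ until it reaches radius $1/r_j$.
\end{enumerate}
Put $h_j=1/j$ if $d=2$, and $h_j=1$ if $d=3$. The first two conditions have probability at least $c$. The conditional probability of the third is comparable to $h_j$. Thus $\Prob(E_j)\ge ch_j$.

Let $i<j$. On $E_i\cap E_j$, the path $B$ avoids $D(0,2r_j)$ between the times $T_{4r_j}$ and $T_{4r_i}$. It also avoids $D(0,2r_i)$ between $T_{4r_i}$ and $T_1$. The strong Markov property gives
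\[
\Prob(E_i\cap E_j)\le Ch_{j-i}h_i .
\]
Since $\sum_jh_j=\infty$ and $\sum_{i<j\le n}h_{j-i}h_i\le(\sum_{j\le n}h_j)^2$, the Kochen--Stone lemma \cite{KS} shows that $\limsup E_j$ has positive probability.

For each $\varepsilon\in(0,1)$, the path $B[T_\varepsilon,T_1]$ almost surely avoids a neighbourhood of the origin. Replacing $1/r_j$ by $\varepsilon/r_j$ in (iii) therefore changes $\limsup E_j$ only by a null set. For almost every realization of the shifts, Blumenthal's law now shows that the conditional probability of $\limsup E_j$ is $0$ or $1$. This value is unaffected by any finite number of the families of shifts. By Kolmogorov's zero--one law it is constant, so $\Prob(\limsup E_j)=1$.

Almost surely $B[T_1,T_1+1]$ also avoids a neighbourhood of the origin. We may thus choose $j$ such that $E_j$ occurs and this piece of the path misses $D(0,2r_j)$. The pair
\[
P=\{0\},\qquad F=r_j^{-1}B[r_j^2,1]
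\]
is then split. By Lemma~\ref{lem:cutK}, the rescaled set $K$ consists of points $(t,B(t))$ with $t\in\mathcal T$. Rescaling the measure changes only the constant in its Fourier bound. This gives the conclusion for every exponent below $s$. Let $s\uparrow2-\xi$ along a sequence.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $s\in(0,2-\xi)$, and let $\mu$ be the measure from Theorem~\ref{thm:spacetime}. Its marginals have compact supports contained in $\mathcal T$ and in $\mathcal C$. Their Fourier transforms satisfy
\[
|\widehat\mu(\tau,0)|\le C(1+|\tau|)^{-s/4},\qquad
|\widehat\mu(0,\theta)|\le C(1+|\theta|)^{-s/2}.
\]
Hence $\dimF\mathcal T\ge s/2$ and $\dimF\mathcal C\ge s$. Let $s\uparrow2-\xi$. The opposite inequalities follow from \eqref{eq:lawler}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
For (i), the inequality $\langle\omega\rangle\ge(1+|\omega|)^{1/2}$ and Theorem~\ref{thm:spacetime} give the lower bound. The time marginal of a measure on this set inherits its Fourier decay. Since $\dimH\mathcal T=1-\xi/2<1$, the upper bound follows.

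For (ii), let $E$ be such a set and let $t\in\mathcal T$. Then $B[0,t]\cap B[t,1]=\{B(t)\}$. If $E$ omitted $B(t)$, it would be the disjoint union of the nonempty closed sets $E\cap B[0,t]$ and $E\cap B[t,1]$. Thus $\mathcal C\subset E$.

For (iii), the Fourier transform of an orthogonal projection of a measure is a restriction of its Fourier transform. Since $\xi_3<1$, we may take $s>1$. The projection of the spatial marginal of $\mu$ onto any line then has a square-integrable Fourier transform, so it is absolutely continuous. For a plane, the projected measures give Fourier dimension at least $2-\xi$, and projection does not increase Hausdorff dimension.
\end{proof}

\end{document}
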